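\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Optimal surface-mediated reactions in domains of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the mean first-passage problem for surface-mediated diffusion in a smooth 2D or 3D domain of any shape, in the limit of a short ejection distance. For a molecule starting from equilibrium, the reaction time is a strictly convex function of the fraction of time spent in the bulk. The optimal desorption rate is unique and finite, and an explicit criterion decides whether it is nonzero. In 2D, for a randomly placed target of any size, we prove that the disk is the least favorable shape: the ratio of diffusion coefficients needed for desorption to help is at most that of the disk times the isoperimetric quotient. For a point-like target and fast bulk diffusion, we also obtain the optimal rate and time, including their shape-dependent constants.
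\end{abstract}

\maketitle

A molecule that must find a reactive site on the wall of a pore, a vesicle or a cell usually alternates between diffusion along the wall and diffusion through the interior \cite{Adam,RMP}. B\'enichou, Grebenkov, Levitz, Loverdo and Voituriez solved a model of this process in a disk and in a ball \cite{PRL}. They found that the mean first-passage time (MFPT) to the site can have a minimum as a function of the desorption rate. For a point-like target in a disk, this happens once the ratio of bulk to surface diffusion coefficients exceeds $\pi^2/(12\zeta(3))\approx0.68$. Real cavities are seldom round, which leaves two questions: (i) whether the optimum persists, and is unique, in other geometries, and (ii) how the threshold and the optimal rate depend on the shape.

Question (i) has been studied in symmetric geometries. The exact solution was extended to arcs and caps of any size \cite{JSP}, and to spherical shells and imperfect adsorption \cite{Rup1,Rup2}, with sufficient conditions for an optimum. Lattice models also show an optimum \cite{Rojo}, while a coarse-grained description does not \cite{BB}. The closest rigorous work is the spectral analysis of the disk in Ref.~\cite{spectral}. It proves that the MFPT increases at large desorption rate, so that a negative initial slope implies a minimum. As for question (ii), general shapes have been treated for pure bulk diffusion \cite{Pillay,Greb}, and by scaling arguments for a target in the bulk \cite{Cal}. The surface-mediated process has been constructed in general domains \cite{GV}, and its spectral gap has been bounded \cite{KMR}. To our knowledge, no exact result on its optimal reaction time is available for a general shape.

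The obstacle is that the known solutions use modes that diagonalize surface diffusion and bulk excursions at the same time. In a general domain these two operators do not commute. Moreover, the mean duration of an excursion depends on where it starts.

Here we do without symmetry and obtain three results. First, for a point-like target in a planar domain, we find the exact MFPT, Eq.~(\ref{point}), and its optimum for fast bulk diffusion, Eqs.~(\ref{Y}) and (\ref{topt}). Second, we prove a sharp isoperimetric inequality, Eq.~(\ref{iso}). It shows that the value $0.68$ is the worst case over all planar shapes for a randomly placed target. Third, for any smooth domain and target in 2D or 3D, we prove that a molecule starting from equilibrium has a unique and finite optimal rate, which is nonzero if and only if Eq.~(\ref{crit}) holds. Three technical estimates are proved in the Supplementary Information (SI) at the end of the paper.

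We consider a bounded domain $\Omega$ of volume $V$, with a smooth connected boundary $\Sigma$ of area $S$. In 2D, $V$ and $S$ are the area and the perimeter. The target $\Gamma\subset\Sigma$ is a closed region with a smooth nonempty edge or, in 2D, a single point. As in Ref.~\cite{PRL}, the molecule diffuses on $\Sigma$ with coefficient $D_1$ and desorbs at rate $\lambda$. It is then placed at a distance $a$ from the wall, and diffuses with coefficient $D_2$ until it hits $\Sigma$ again. We write $X=D_2/D_1$.

The length $a$ is microscopic, and we take the limit $a\to0$ at fixed $v=\lambda a$ (convergence is proved in SI A). The MFPTs $t_1$ from the surface and $t_2$ from the bulk then obey
\begin{align}
D_1\Delta_\Sigma t_1-v\,\partial_n t_2&=-1\quad\text{on }\Sigma\setminus\Gamma,\label{b1}\\
D_2\Delta t_2&=-1\quad\text{in }\Omega,\label{b2}
\end{align}
with $t_2=t_1$ on $\Sigma$ and $t_1=0$ on $\Gamma$. Here $\partial_n$ is the outward normal derivative. The reaction time of Ref.~\cite{PRL} is $\langle t_1\rangle=S^{-1}\int_\Sigma t_1$.

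The bulk can be eliminated. Let $\tilde f$ be the harmonic extension of a function $f$ on $\Sigma$, and let $\Lambda f=\partial_n\tilde f$. Let $w$ solve $-\Delta w=1$ with $w=0$ on $\Sigma$, and set $h=-\partial_nw>0$. Green's formula gives $\int_\Sigma hf=\int_\Omega\tilde f$. Since $t_2=\tilde t_1+w/D_2$,
\begin{equation}
\label{red}
-D_1\Delta_\Sigma t_1+v\Lambda t_1=1+vh/D_2\quad\text{on }\Sigma\setminus\Gamma.
\end{equation}
Define the symmetric forms
\[
\cA(f,g)=\int_\Sigma\nabla_\Sigma f\cdot\nabla_\Sigma g,\qquad
\cB(f,g)=\int_\Omega\nabla\tilde f\cdot\nabla\tilde g .
\]
The functions of the Sobolev space $H^1(\Sigma)$ that vanish on $\Gamma$ form a Hilbert space $\cH$ with scalar product $\cA$. The MFPT is the unique $t_1\in\cH$ such that, for all $f\in\cH$,
\begin{equation}
\label{weak}
D_1\cA(t_1,f)+v\cB(t_1,f)=\int_\Sigma f+\frac{v}{D_2}\int_\Omega\tilde f .
\end{equation}
In the absence of the target, the equilibrium densities on the surface and in the bulk are uniform, in the ratio $1:v/D_2$. The fraction of time spent in the bulk is therefore
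\begin{equation}
\phi=\frac{vV}{D_2S+vV},
\end{equation}
which increases from $0$ to $1$ with the desorption rate.

{\it Point-like target in 2D.} Let $R=S/2\pi$, and let $\theta\in[0,2\pi)$ be the arclength divided by $R$. The target is at $\theta=\xi$. We use
\begin{equation}
q=\frac{4\pi V}{S^2},\qquad s=\frac{vR}{D_1},\qquad\kappa=\frac{q}{2X},
\end{equation}
so that $\kappa s=\phi/(1-\phi)$. The isoperimetric quotient $q$ equals $1$ for a disk and is smaller for every other shape.

Set $N=R\Lambda$, and let $N_0$ be the same operator for a disk, $N_0e^{in\theta}=|n|e^{in\theta}$. Equation (\ref{red}) holds on the whole boundary up to a sink at $\xi$, whose strength is found by integrating over $\theta$:
\[
\frac{D_1}{R^2}(N_0^2+sN)t_1=1+\frac{vh}{D_2}-2\pi(1+\kappa s)\delta(\theta-\xi).
\]
Let $G_s=(N+N_0^2/s)^{-1}$. Here and below, inverses act on functions of zero mean and are extended by zero on constants. Applying $G_s$ and imposing $t_1(\xi)=0$ gives the exact reaction time
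\begin{equation}
\label{point}
\langle t_1\rangle=\frac{2R^2}{D_1}\left[\left(\frac1s+\kappa\right)F(s)-\kappa\,m(s)\right],
\end{equation}
where $F(s)=\pi G_s(\xi,\xi)$ and $m(s)=(G_sh)(\xi)/(qR)$.

We make three remarks. (i) For a disk, $m=0$ and $F$ reduces to $F_0(s)=\sum_{n\ge1}s/[n(n+s)]$. This is the limit $a\to0$ of the formula of Ref.~\cite{PRL}. (ii) The term $m$ comes from the unequal durations of excursions started at different points. Its average over $\xi$ vanishes. (iii) Denoting this average by an overline, we thus have
\begin{equation}
\label{trace}
\overline{\langle t_1\rangle}=\frac{R^2}{D_1}\,{\rm Tr}\left[(1-\phi)N_0^2+\frac{\phi}{\kappa}N\right]^{-1}.
\end{equation}
Let $e_j$ be orthonormal eigenvectors of the compact positive operator $N_0^{-1}NN_0^{-1}$, with eigenvalues $\nu_j\to0$. The trace equals $\sum_j\|N_0^{-1}e_j\|^2/(1-\phi+\phi\nu_j/\kappa)$, so it is strictly convex in $\phi$.

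To locate the optimum we need $F$ at large $s$. A conformal map of $\Omega$ onto the unit disk sends the boundary point $\theta$ to $e^{i\Theta(\theta)}$. With $g_n=\int_0^{2\pi}e^{in\Theta}{\rm d}\theta/2\pi$, define
\begin{equation}
\label{sigma}
\sigma=-\ln\Theta'(\xi)+\sum_{n=1}^\infty\frac{|g_n|^2-2\,{\rm Re}\,[g_ne^{-in\Theta(\xi)}]}{n}.
\end{equation}
We show in SI B that, uniformly in $\xi$ for $s\ge1$,
\begin{equation}
\label{Fas}
\begin{aligned}
F&=\ln s+\gamma+\sigma+O(1/s),& sF'&=1+O(1/s),\\
m&=m_\infty+O(1/s),& m'&=O(1/s^2),
\end{aligned}
\end{equation}
where $\gamma$ is Euler's constant and $m_\infty=(N^{-1}h)(\xi)/(qR)$. In particular $\langle t_1\rangle$ diverges as $v\to\infty$, so its minimum is reached at a finite rate.

Now let $X\to\infty$, that is $\kappa\to0$, in a fixed domain. The function $F/s$ is positive and decreasing, and $m$ is bounded. The bracket in Eq.~(\ref{point}) therefore stays away from zero on any bounded range of $s$, while it tends to zero at $s=1/\kappa$. Hence any minimizer $s$ tends to infinity. It satisfies
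\[
F=(1+\kappa s)\,sF'-\kappa s^2m'=1+Y+O(\kappa+1/s),
\]
where $Y=\kappa s$. Since $F\to\infty$, we have $Y\to\infty$ and $1/s\le\kappa$. Inserting Eq.~(\ref{Fas}) yields
\begin{equation}
\label{Y}
\begin{gathered}
\lambda^{\rm opt}=\frac{D_2S}{aV}\,Y,\\
Y-\ln Y=\ln\frac{2X}{q}+\gamma-1+\sigma+O(1/X),
\end{gathered}
\end{equation}
where $Y$ is the large root, and
\begin{equation}
\label{topt}
\langle t_1\rangle^{\rm opt}=\frac{V}{\pi D_2}\left[\frac{(1+Y)^2}{Y}-m_\infty+O(1/X)\right].
\end{equation}
For a disk, $q=1$ and $\sigma=m_\infty=0$, and the leading term $Y\simeq\ln2X$ is the estimate of Ref.~\cite{PRL}. Equation (\ref{Y}) reduces the error on $Y$ from order $\ln\ln X$ to order $1/X$, and it holds for every shape and target position. Without desorption $\langle t_1\rangle=\pi^2R^2/3D_1$, so the gain at the optimum is asymptotic to $\pi^2X/(3q\ln X)$. This is $1/q$ times the gain in a disk.

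{\it Extended target in 2D.} We next ask how large $X$ must be for desorption to help. The first step holds for any target, in 2D or 3D. Let $\tau/D_1$ be the MFPT without desorption, so that $\cA(\tau,f)=\int_\Sigma f$ for $f\in\cH$. Define the geometric quantities
\begin{equation}
\label{PQE}
P=\frac1S\int_\Sigma\tau,\quad Q=\frac1V\int_\Omega\tilde\tau,\quad E=\frac{\cB(\tau,\tau)}{V}.
\end{equation}
Differentiating Eq.~(\ref{weak}) at $v=0$ and choosing $f=\tau$ gives
\begin{equation}
\label{slope}
D_1\,\partial_\phi\langle t_1\rangle\big|_{\phi=0}=Q-XE .
\end{equation}

Take now the arc $|\theta-\xi|\le\epsilon$ as the target, with $0\le\epsilon<\pi$ and $\xi$ uniformly distributed. The initial slope of $\overline{\langle t_1\rangle}$ is negative exactly when $X>X_c(\Omega,\epsilon)\equiv\overline Q/\overline E$.

The key observation is that $\tau$, written in arclength, does not depend on the shape. For $\xi=0$ it equals $R^2(\theta-\epsilon)(2\pi-\epsilon-\theta)/2$ outside the target. Hence $\tau=\sum_{n\in\mathbb Z}\tau_ne^{in(\theta-\xi)}$, with
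\[
\tau_0=\frac{R^2(\pi-\epsilon)^3}{3\pi},\qquad\tau_{\pm n}=-\frac{R^2b_n}{\pi n^2},
\]
and $b_n=(\pi-\epsilon)\cos n\epsilon+\sin(n\epsilon)/n$. The form $\cB$ couples different Fourier modes, but the average over $\xi$ removes all these couplings:
\[
\overline Q=\tau_0,\qquad V\overline E=4\pi\sum_{n\ge1}\tau_n^2\,\cE_n .
\]
Here $2\pi\cE_n=\int_\Omega(|\nabla f|^2+|\nabla g|^2)$, where $f$ and $g$ are the harmonic extensions of $\cos n\theta$ and $\sin n\theta$. Using $V=q\pi R^2$, we obtain the exact threshold
\begin{equation}
\label{Xc}
X_c(\Omega,\epsilon)=\frac{q\,\pi(\pi-\epsilon)^3}{12\sum_{n\ge1}b_n^2\,\cE_n/n^4}.
\end{equation}

It remains to bound $\cE_n$. Orient $\theta$ counterclockwise. By Stokes' theorem,
\[
2\pi\cE_n\ge2\int_\Omega(\partial_xf\,\partial_yg-\partial_yf\,\partial_xg)=2\oint_\Sigma f\,{\rm d}g=2\pi n .
\]
This estimate is known from the study of Steklov eigenvalues \cite{HPS,JS}. Since $\cE_n=n$ for a disk, we conclude that for every shape and every target size
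\begin{equation}
\label{iso}
X_c(\Omega,\epsilon)\le\frac{4\pi V}{S^2}\,X_c({\rm disk},\epsilon).
\end{equation}
The disk is thus the unique shape with the largest threshold. In particular, desorption shortens the mean search for a randomly placed point in any of our planar domains as soon as
\begin{equation}
\frac{D_2}{D_1}>\frac{\pi^2}{12\,\zeta(3)}\,\frac{4\pi V}{S^2}.
\end{equation}
In an elongated or corrugated cavity, where $q\ll1$, bulk excursions help even if bulk diffusion is much slower than surface diffusion. For $\epsilon=0$, the strict convexity of Eq.~(\ref{trace}) shows in addition that the condition $X>X_c$ is necessary for any gain, and that the optimum is unique.

{\it Arbitrary target in 2D or 3D.} We now fix the target and adapt the spectral method that Ref.~\cite{spectral} applied to the disk. On $\cH$ the form $\cB$ is positive definite. It is also compact, because it is bounded on $H^{1/2}(\Sigma)$. There is therefore a basis $\psi_n$ with
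\[
\cA(\psi_n,\psi_l)=\delta_{nl},\qquad\cB(\psi_n,\psi_l)=\mu_n\delta_{nl},
\]
where $\mu_n>0$ and $\mu_n\to0$. The averages $\alpha_n=S^{-1}\int_\Sigma\psi_n$ and $\beta_n=V^{-1}\int_\Omega\tilde\psi_n$ are square summable by Bessel's inequality. All these numbers depend only on the geometry. Dividing Eq.~(\ref{weak}) by $S+vV/D_2$ and taking $f=\psi_n$ gives the exact solution
\begin{equation}
\label{spec}
t_1=\sum_n\frac{L_n}{M_n}\psi_n,\quad
\begin{cases}L_n=(1-\phi)\alpha_n+\phi\beta_n,\\[2pt]
M_n=(1-\phi)\dfrac{D_1}{S}+\phi\dfrac{D_2\mu_n}{V}.\end{cases}
\end{equation}

A molecule that starts from equilibrium has the reaction time $T=(1-\phi)\langle t_1\rangle+\phi V^{-1}\int_\Omega t_2$. With $W=V^{-1}\int_\Omega w$,
\begin{equation}
\label{T}
T=\frac{\phi W}{D_2}+\sum_n\frac{L_n^2}{M_n}.
\end{equation}
The series converges uniformly in a complex neighborhood of each $\phi\in[0,1)$, so it can be differentiated term by term. Because $L_n$ and $M_n$ are affine in $\phi$,
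\begin{equation}
\label{conv}
T''(\phi)=2\sum_n\frac{(L_n'M_n-L_nM_n')^2}{M_n^3}\ge0 .
\end{equation}
The numerators do not depend on $\phi$, so $T$ is either affine or strictly convex. This convexity reflects the variational principle for hitting times of reversible processes \cite{AF}. The same interpolation between bulk and surface was used for the spectral gap in Ref.~\cite{KMR}.

We still need the behavior at $\phi\to1$. For a point-like target, $T$ diverges together with $\langle t_1\rangle$, since $\int_\Omega t_2\ge S\langle t_1\rangle\min h$. For an extended target, let $t_\infty$ be the MFPT from $\Sigma$ for pure bulk diffusion with a reflecting wall. We prove in SI C that, for any smooth weight $k>0$ and for $v\to\infty$,
\begin{equation}
\label{log}
\int_\Sigma k\,(t_\infty-t_1)=c_k\frac{\ln v}{v}+O\!\left(\frac{\sqrt{\ln v}}{v}\right),\quad c_k>0 .
\end{equation}
The logarithm comes from the square-root singularity of $t_\infty$ at the edge of the target. Taking $k=h$ and noting that $1-\phi\sim D_2S/(vV)$, we see that $T$ reaches its limit at $\phi=1$ from below, with infinite slope.

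In both cases $T$ is not affine, and its infimum is not at $\phi=1$. Hence {\it $T$ is strictly convex in $\phi$, and it is minimal at exactly one desorption rate, which is finite}. This rate is nonzero if and only if $T'(0)<0$. From $\tau=S\sum_n\alpha_n\psi_n$ we get $P=S\sum_n\alpha_n^2$, $Q=S\sum_n\alpha_n\beta_n$ and $VE=S^2\sum_n\mu_n\alpha_n^2$. Equation (\ref{T}) then gives $D_1T'(0)=2Q-P-XE+W/X$. The necessary and sufficient condition is therefore
\begin{equation}
\label{crit}
\frac{D_2}{D_1}>\frac{2Q-P+\sqrt{(2Q-P)^2+4EW}}{2E}.
\end{equation}
It can be evaluated without solving the coupled problem.

Two consequences follow for a molecule that starts on the surface. (i) By Eq.~(\ref{log}) with $k=1$, some adsorption always improves on pure bulk diffusion, however large $D_2$ is. By Eq.~(\ref{slope}), $\langle t_1\rangle$ therefore has its global minimum at a finite nonzero rate whenever $X>Q/E$. This is the counterpart, for every shape and in 3D as well, of the existence theorem for the disk \cite{spectral}. No upper bound on $X$, such as that of Ref.~\cite{JSP}, is needed.

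(ii) In a disk or ball of radius $R$, convexity also holds at any finite $a$. The operator $\Lambda$ is then replaced by the symmetric operator with eigenvalue $[1-(1-a/R)^n]/a$ on harmonics of degree $n$, and $h$ by a constant $h_a$. The same diagonalization gives
\[
\langle t_1\rangle=\sum_n\frac{S\alpha_n^2}{(1-\phi)D_1+\phi D_2\mu_n/h_a},\quad\phi=\frac{vh_a}{D_2+vh_a},
\]
which is constant or strictly convex in $\phi$. The initial-slope criteria of Refs.~\cite{PRL,JSP} are thus also necessary for any gain. When they hold there is at most one stationary point, which confirms the single-well profile described in Refs.~\cite{JSP,spectral}.

{\it Small target in 3D.} The criterion simplifies when $\Gamma$ is a geodesic disk of small radius $\epsilon$ around a point $\xi$. Let $\cG_y$ be the zero-mean solution of $-\Delta_\Sigma\cG_y=\delta_y-1/S$. On the whole surface, $-\Delta_\Sigma\tau=1-S\rho$, where $\rho$ is a probability measure. It has density $1/S$ inside $\Gamma$, and the rest of its mass lies on the edge. Thus $\tau=P-S\int\cG_y\,\rho({\rm d}y)$.

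The condition $\tau(\xi)=0$ and the logarithmic singularity of $\cG_y$ give $P=(S/2\pi)\ln(1/\epsilon)+O(1)$. Functions of $H^{3/2}(\Sigma)$ are H\"older continuous with exponent $1/2$, so $\rho-\delta_\xi=O(\sqrt\epsilon)$ in $H^{-3/2}$. It follows that $\tau=P-S\cG_\xi+O(\sqrt\epsilon)$ in $H^{1/2}$. Hence $Q=P+O(1)$ and $VE=S^2\cB(\cG_\xi,\cG_\xi)+O(\sqrt\epsilon)$. Both $Q/E$ and the right-hand side of Eq.~(\ref{crit}) then equal
\begin{equation}
\frac{V\ln(1/\epsilon)}{2\pi S\,\cB(\cG_\xi,\cG_\xi)}+O(1).
\end{equation}
The threshold grows only logarithmically in every cavity. For a ball, $\cB(\cG_\xi,\cG_\xi)=\pi R/24$ and the prefactor is $4/\pi^2$, in agreement with the 3D criterion of Ref.~\cite{PRL}.

To conclude, the optimization of surface-mediated reactions does not rely on spherical symmetry. From equilibrium, every smooth cavity has a single optimal desorption rate, and Eq.~(\ref{crit}) decides whether it is nonzero. In the plane, the disk has both the highest threshold and the lowest asymptotic gain. The results for general shapes concern the limit $a\to0$, and Eq.~(\ref{iso}) concerns the average over target positions. We leave open the 3D analog of that inequality, and the uniqueness of the optimum for a surface start with a fixed target in a general domain.

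\section*{Supplementary Information}

Throughout, $C$ denotes constants that do not depend on the parameter whose limit is taken.

{\it A. The limit $a\to0$.} Near $\Sigma$, label points by their projection on $\Sigma$ and their distance $y$ to it. At finite $a$, the desorption term of Eq.~(\ref{b1}) is $\lambda[t_2(\cdot,a)-t_1]$. In Eq.~(\ref{red}), $h$ is then replaced by $w(\cdot,a)/a=h+O(a)$, and $\Lambda f$ by
\[
\frac{f-\tilde f(\cdot,a)}{a}=\Lambda f-\frac1a\int_0^a(a-y)\,\partial_y^2\tilde f(\cdot,y)\,{\rm d}y .
\]
The classical bound $\|\nabla\tilde f(\cdot,y)\|_{L^2}\le C\|f\|_{H^1}$ holds uniformly for small $y$ \cite{JK}. With Laplace's equation it gives $\|\partial_y^2\tilde f(\cdot,y)\|_{H^{-1}}\le C\|f\|_{H^1}$. The coercive problem (\ref{weak}) is thus perturbed by $O(a)$ in norm. Its solution changes by $O(a)$ in $H^1$, uniformly for bounded $v$.

{\it B. Proof of Eq.~(\ref{Fas}).} The map $\Theta$ is a smooth diffeomorphism of the circle. By conformal invariance, $N^{-1}$ has the kernel $-\pi^{-1}\ln|e^{i\Theta(\theta)}-e^{i\Theta(\theta')}|$, projected on zero mean in both variables. Hence $\pi(N^{-1}-N_0^{-1})$ is the projection of the smooth kernel
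\[
\ln\frac{|e^{i\theta}-e^{i\theta'}|}{|e^{i\Theta(\theta)}-e^{i\Theta(\theta')}|}.
\]
Using $-\ln|1-e^{i\theta}|=\sum_{n\ge1}\cos(n\theta)/n$, the value of this projection at $(\xi,\xi)$ is $\sigma$. It also follows that $U=N-N_0=-N(N^{-1}-N_0^{-1})N_0$ has a smooth kernel, a known fact \cite{Edward}.

Put $\eta=1/s\in[0,1]$, $G=G_s$ and $G^0=(N_0+\eta N_0^2)^{-1}$. The multipliers $1/(|n|+\eta n^2)$ of $G^0$ and their $\eta$-derivatives are bounded by $1$ in modulus. So $G^0f$ is a $C^1$ function of $\eta$ in any Sobolev space that contains $f$. In particular $g=G^0\delta_\xi$ is $C^1$ in $H^{-1}$.

The compact operator $G^0U$ is $C^1$ in norm. The operator $1+G^0U$ is injective because $N+\eta N_0^2>0$, and hence it is invertible. Therefore $G=(1+G^0U)^{-1}G^0$ is strongly $C^1$ on $L^2$. With $(\cdot,\cdot)$ the pairing in ${\rm d}\theta$, the resolvent identity gives
\begin{align*}
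(G-G^0)(\xi,\xi)&=-(g,Ug)+(Ug,GUg),\\
(Gh)(\xi)&=(g,h-UGh).
\end{align*}
Both expressions are $C^1$ on $[0,1]$, with bounds uniform in $\xi$. At $\eta=0$ they equal $\sigma/\pi$ and $qRm_\infty$. Finally, $\pi G^0(\xi,\xi)=F_0(s)$ is the harmonic number of $s$, for which $F_0=\ln s+\gamma+O(1/s)$ and $sF_0'=1+O(1/s)$. This proves Eq.~(\ref{Fas}).

{\it C. Proof of Eq.~(\ref{log}).} We fix units of length and time. On the functions of $H^{1/2}(\Sigma)$ that vanish on $\Gamma$, $\|f\|^2=\cB(f,f)$ defines an equivalent norm. Let $u_k$ be the element of this space with $\cB(u_k,f)=\int_\Sigma kf$ for all such $f$. Then $\partial_n\tilde u_k=k$ on $\Sigma\setminus\Gamma$, and $t_\infty=u_h/D_2$.

Near the edge, let $y$ be the distance to $\Sigma$. Let $x$ be the signed geodesic distance from the projected point to the edge, negative on $\Gamma$. Write $x+iy=re^{i\vartheta}$, so that the target is $\vartheta=\pi$. We use the classical edge expansion for the mixed Dirichlet--Neumann problem with smooth data \cite{edge}:
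\begin{equation}
\label{edge}
\tilde u_k=K_k\sqrt r\cos\frac\vartheta2+u',\qquad|\nabla^ju'|\le Cr^{3/4-j},
\end{equation}
for $j=0,1,2$. The coefficient $K_k$ is smooth along the edge, and $\tilde u_k$ is smooth away from the edge. In 2D the edge is a finite set, and $\oint$ below is a sum.

We first show that $K_k>0$. Since $k>0$, the minimum of $\tilde u_k$ cannot lie on $\Sigma\setminus\Gamma$. So $\tilde u_k>0$ off $\Gamma$, and by Hopf's lemma its normal derivative is nonzero inside $\Gamma$. Consider the barrier
\[
p=\sqrt r\cos(\vartheta/2)+r+x .
\]
It vanishes at $\vartheta=\pi$ and has $\partial_np=0$ at $\vartheta=0$. On functions of $(x,y)$, the Laplacian is $\partial_y^2+[1+O(r)]\partial_x^2$ plus first-order terms with bounded coefficients. Thus $\Delta p=1/r+O(r^{-1/2})>0$ for $r\le r_0$, if $r_0$ is small. Choose $c>0$ such that $\tilde u_k\ge cp$ on $r=r_0$. For $r<r_0$, the function $\tilde u_k-cp$ is superharmonic, vanishes on $\Gamma$, and has a positive outward derivative on $\Sigma\setminus\Gamma$. It cannot have a negative minimum, so $K_k\ge c$.

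Next we bound $e=t_\infty-t_1$. Let $\chi$ be a fixed smooth function of $vr$, equal to $0$ for $vr\le1$ and to $1$ for $vr\ge2$, and extend it by $1$ away from the edge. Then $\chi u_k\in\cH$. Equation (\ref{edge}) and Dirichlet's principle give
\begin{equation}
\label{cut}
\|(1-\chi)u_k\|^2\le C/v,\qquad\cA(\chi u_k,\chi u_k)\le C\ln v .
\end{equation}
Equation (\ref{weak}) can be written as
\begin{equation}
\label{err}
v\,\cB(e,f)=D_1\cA(t_1,f)-\int_\Sigma f,\qquad f\in\cH .
\end{equation}
It says that $t_1$ minimizes $D_1\cA(f,f)+v\|f-t_\infty\|^2-2\int_\Sigma f$ over $\cH$. We compare with $f=\chi t_\infty$ and use $\int_\Sigma t_1\le C(1+\|e\|)$. This gives
\begin{equation}
\label{ebound}
\|e\|^2\le C\,\frac{\ln v}{v}.
\end{equation}
Since $\tilde e$ vanishes at $\vartheta=\pi$, its value at $\vartheta=0$ satisfies $e^2\le\pi\int_0^\pi(\partial_\vartheta\tilde e)^2{\rm d}\vartheta$. We divide by $r$ and integrate, and use the trace inequality away from the edge. The result is Hardy's inequality, $\int_{\Sigma\setminus\Gamma}e^2/x\le C\|e\|^2$.

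Finally, take $f=\chi u_k$ in Eq.~(\ref{err}). This function is smooth and vanishes near $\Gamma$. From $\int_\Sigma ke=\cB(e,u_k)$ and $t_1=t_\infty-e$ we get
\begin{align*}
v\int_\Sigma ke={}&D_1\cA(t_\infty,f)+D_1\int_\Sigma e\,\Delta_\Sigma f\\
&+v\,\cB(e,(1-\chi)u_k)-\int_\Sigma f .
\end{align*}
The last term is bounded. The third is $O(\sqrt{\ln v})$ by Eqs.~(\ref{cut}) and (\ref{ebound}). In the second, $|\Delta_\Sigma f|\le Cx^{-3/2}$ and only $x\ge1/v$ contributes. By the Cauchy--Schwarz and Hardy inequalities, that term is at most $C\|e\|\sqrt v=O(\sqrt{\ln v})$.

In the first term, the strip $1/v\le x\le2/v$ contributes $O(1)$. Beyond it, Eq.~(\ref{edge}) gives the integrand $K_hK_k/(4D_2x)+O(x^{-3/4})$. Thus
\[
\cA(t_\infty,f)=\frac{\ln v}{4D_2}\oint K_hK_k+O(1).
\]
This proves Eq.~(\ref{log}), with $c_k=(4X)^{-1}\oint K_hK_k>0$.

\end{document}
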